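# Universal rigidity and super stability without genericity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gortler and Thurston proved that a *generic* universally rigid framework is super stable. We replace this by two theorems with no genericity hypothesis, each of which implies theirs. First, every universally rigid framework or tensegrity is a limit of super stable ones of the same dimension. This proves a conjecture of Chen, Connelly, Gortler, Nixon and Theran. Second, we characterize the super stable configurations exactly, by their position in the set of universally rigid ones. We also extend the Gortler–Thurston theorem to generic frameworks that are not universally rigid, and give an example showing the limits of such extensions.

## 1. Introduction

### Definitions

Let $G$ be a graph on a set $V$ of $n$ vertices. Each edge is a *bar*, a *cable* or a *strut*, and parallel edges are allowed. Ordinary frameworks have only bars. Let $p:V\to\mathbb R^d$, $d\ge1$, be a configuration that affinely spans $\mathbb R^d$. As usual, a non-spanning configuration is considered inside its affine span.

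A configuration $q$, in any dimension, is *dominated* by $p$ if in $q$ the bars have the same length as in $p$, the cables are no longer, and the struts are no shorter. We call $p$ *universally rigid* if every such $q$ is congruent to $p$.

A *stress* $\omega\in\mathbb R^E$ has matrix $\Omega=\sum_{ij\in E}\omega_{ij}(e_i-e_j)(e_i-e_j)^T$. It is *proper* if it is nonnegative on cables and nonpositive on struts, and *strictly proper* if these inequalities are strict. It is an *equilibrium stress* if $\Omega$ annihilates the coordinate vectors of $p$. Following [OT1], $p$ is *super stable* if:

1. it has a strictly proper equilibrium stress with $\Omega\succeq0$ and $\operatorname{rank}\Omega=n-d-1$; and
2. no nonzero symmetric $S$ satisfies $(p_i-p_j)^TS(p_i-p_j)=0$ on all edges.

Write $\mathcal U$ and $\mathcal S$ for the sets of spanning configurations in $(\mathbb R^d)^V$ that are universally rigid and super stable, respectively. Let
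$$\operatorname{Flex}(p)=\{p'\in(\mathbb R^d)^V:(p_i-p_j)\cdot(p'_i-p'_j)=0\text{ for all }ij\in E\}.$$
This is the space of infinitesimal flexes of the underlying bar framework.

### Previous results

Connelly [Co] proved $\mathcal S\subseteq\mathcal U$. Gortler and Thurston [GT] proved that, for bar frameworks, a point of $\mathcal U$ with algebraically independent coordinates lies in $\mathcal S$. The strongest extension I know is due to Oba and Tanigawa [OT1]. It covers generic tensegrities, and tensegrities that are generic modulo a point group.

In general $\mathcal S\ne\mathcal U$ [Al, CG1]. Connelly and Gortler characterized $\mathcal U$ by sequences of stresses [CG1], and $\mathcal S$ by second-order rigidity in all dimensions [CG2]. Connelly, Gortler and Theran [CGT] showed that a super stable, infinitesimally rigid bar framework stays so under small perturbations.

The generic theorem says nothing about a graph that has no generic universally rigid realization, such as $K_{3,3}$ in the plane. Chen, Connelly, Gortler, Nixon and Theran [CCGNT, Conjecture 2.2] conjectured that every universally rigid tensegrity made of cables and struts is a limit of super stable ones. They verified this for the three-rung ladder on the line.

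### New results

**Theorem A.** *For every $G$ and $d$, we have $\mathcal U\subseteq\overline{\mathcal S}$. If $p\in\mathcal U$ is symmetric under a finite group of automorphisms of $G$, acting orthogonally on $\mathbb R^d$, then the approximating super stable configurations can be chosen with the same symmetry.*

This proves the conjecture. The authors of [CCGNT] exclude bars because an unstressed bar may be needed for rigidity. Such bars count in condition 2 above, so they cause no exceptions here. When there are only cables and struts, our stresses are nonzero on every edge, so the conjecture holds under either convention.

**Theorem B.** *Let $p$ be any spanning configuration.*

1. *$p$ is super stable if and only if $p$ is an interior point of $\mathcal U+\operatorname{Flex}(p)$.*
2. *$p$ is an interior point of $\mathcal U$ if and only if $p$ is super stable and its underlying bar framework is infinitesimally rigid.*

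Thus
$$\operatorname{int}\mathcal U\subseteq\mathcal S\subseteq\mathcal U\subseteq\overline{\mathcal S},$$
so **$\mathcal U$ and $\mathcal S$ have the same interior and the same closure.** Each inclusion can be strict. Examples are, in order, $K_{3,3}$ in the plane [CGT], the orchard ladder [CG1], and $K_4-e$ on the line with its two degree-three vertices coincident.

Call $p\in\mathcal U$ *locally generic in $\mathcal U$* if every rational polynomial vanishing at $p$ vanishes on a neighbourhood of $p$ in $\mathcal U$.

**Theorem C.** *Every point that is locally generic in $\mathcal U$ is super stable. Moreover, on a relatively open dense subset of $\mathcal U$, every point $p$ is super stable and $\mathcal U$ is a smooth manifold of codimension $\dim\operatorname{Flex}(p)-\binom{d+1}2$.*

A point of $\mathcal U$ with algebraically independent coordinates is trivially locally generic. So Theorem C contains the Gortler–Thurston theorem, and it has content for every graph with $\mathcal U\neq\emptyset$.

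Section 5 gives further consequences, including the removal of the "gap-free" hypothesis from the semidefinite programming theorem of [GT]. Section 6 treats generic frameworks that are not universally rigid.

## 2. A conic formulation

We prove Theorems A and B for an arbitrary closed convex cone $W$ in the space $\mathbb S^N$ of symmetric $N\times N$ matrices, with the trace inner product. Let $\operatorname{ri}W$ be its relative interior, and put
$$W^\circ=\{X:\langle H,X\rangle\le0\text{ for all }H\in W\}.$$
Write $\operatorname{col}P$ for the column space of $P$. For $P\in\mathbb R^{N\times d}$ of rank $d$, make the following definitions.

* $P\in\mathcal U$ if the only $X\in W^\circ$ with $PP^T+X\succeq0$ is $X=0$.
* $P$ satisfies **(C)** if $H\mapsto P^THP$ maps $\operatorname{span}W$ onto $\mathbb S^d$. Equivalently, $PSP^T\in W^\perp$ forces $S=0$. This is an open condition on $P$.
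* $P\in\mathcal S$ if (C) holds and some $\Omega\in\operatorname{ri}W$ satisfies $\Omega\succeq0$ and $\ker\Omega=\operatorname{col}P$.
* $\operatorname{Flex}(P)=\{B:PB^T+BP^T\in W^\perp\}$. A flex is *trivial* if $PB^T+BP^T=0$, which is equivalent to $B=PA$ with $A$ skew-symmetric.

To recover Section 1, centre all configurations at the origin and identify $\mathbf 1^\perp\subset\mathbb R^V$ isometrically with $\mathbb R^N$, where $N=n-1$. The columns of $P$ are the coordinate vectors of $p$, and $W$ is the cone of matrices of proper stresses. Then $q$ is dominated by $p$ exactly when $QQ^T-PP^T\in W^\circ$. Linear maps commute with relative interiors [Ro, Theorem 6.6], so $\operatorname{ri}W$ consists of the matrices of strictly proper stresses. Hence the definitions agree, up to translations.

We use three standard facts.

**(F1)** $\operatorname{ri}W+W\subseteq\operatorname{ri}W$.

**(F2)** $\mathcal U$ and $\mathcal S$ are invariant under $P\mapsto PA$ for invertible $A$. For $\mathcal S$ this is clear. For $\mathcal U$, note that $PAA^TP^T\succeq cPP^T$ for some $c>0$. Thus $PP^T+X\succeq0$ implies $PAA^TP^T+cX\succeq0$, and the same argument applies to $A^{-1}$.

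**(F3)** $\mathcal S\subseteq\mathcal U$. Indeed, suppose $X\in W^\circ$ and $PP^T+X\succeq0$. Then
$$0\le\langle\Omega,PP^T+X\rangle=\langle\Omega,X\rangle\le0.$$
Equality on the left gives $X=PSP^T$ for some $S$. Equality on the right gives $X\in W^\perp$, because $\Omega\in\operatorname{ri}W$. By (C), $X=0$.

**Schur complements.** Fix $P$. Let the columns of $J$ be an orthonormal basis of $(\operatorname{col}P)^\perp$, and put $\Pi=JJ^T$. For $M\in\mathbb S^N$ with $J^TMJ\succ0$, define
$$
\begin{aligned}
Q(M)&=P-J(J^TMJ)^{-1}J^TMP,\\
\sigma(M)&=Q(M)^TMQ(M)=P^TMP-P^TMJ(J^TMJ)^{-1}J^TMP.
\end{aligned}\tag{1}
$$
Both formulas are unchanged if $P$ is replaced in them by $P+JZ$. Since $J^TMQ(M)=0$, the form $M$ is block diagonal in the basis $(Q(M),J)$. Therefore
$$\sigma(M)=0\quad\Longrightarrow\quad M\succeq0\ \text{ and }\ \ker M=\operatorname{col}Q(M).\tag{2}$$

## 3. Proof of Theorem A

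Let $P\in\mathcal U$. By (F2) we may assume $P^TP=I$. Norms are operator norms.

We first find an element of $\operatorname{ri}W$ that is small on $\operatorname{col}P$ and uniformly positive transverse to it. We then correct it, within $\operatorname{ri}W$, so that its Schur complement vanishes exactly.

**Step 1.** *For every $\varepsilon>0$ there is $\Omega\in\operatorname{ri}W$ with $\Omega\succ\Pi$ and $\operatorname{tr}(P^T\Omega P)<\varepsilon$.*

The set
$$O=\{\Pi+M: M\succ0,\ \langle M,PP^T\rangle<\varepsilon\}$$
is nonempty, open and convex. Suppose it misses $W$. Separation gives $X\ne0$ with $X\in W^\circ$ and $\langle X,\cdot\rangle\ge0$ on $O$.

Put $a=\langle X,\Pi\rangle$. Letting $M\to0$ shows $a\ge0$. Any $M\succ0$ can be rescaled so that $\langle M,PP^T\rangle=\varepsilon/2$, and then
$$\Big\langle X+\frac{2a}{\varepsilon}PP^T,\,M\Big\rangle=\langle X,\Pi+M\rangle\ge0.$$
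Hence $X+(2a/\varepsilon)PP^T\succeq0$. With $c=1+2a/\varepsilon$ we get $PP^T+X/c\succeq0$, contradicting $P\in\mathcal U$.

So $O$ meets $W$. Being open, it meets $\operatorname{ri}W$. As $\Pi P=0$, any point of this intersection will do.

**Step 2.** *There are a continuous map $h:\mathbb S^d\to W$ and a constant $\kappa$ with $P^Th(T)P=T$ and $\|h(T)\|\le\kappa\|T\|$. In particular, (C) holds at $P$.*

Suppose the convex cone $\{P^THP:H\in W\}$ is not all of $\mathbb S^d$. Then it lies in a closed half-space through the origin, so $PSP^T\in W^\circ$ for some $S\ne0$. For small $\delta>0$, the matrix $X=\delta PSP^T$ contradicts $P\in\mathcal U$.

Thus, for a basis $(E_j)$ of $\mathbb S^d$, we can choose $H_j^\pm\in W$ with $P^TH_j^\pm P=\pm E_j$. Set
$$h\Big(\sum_j t_jE_j\Big)=\sum_j\big(\max(t_j,0)H_j^++\max(-t_j,0)H_j^-\big).$$

**Step 3.** Fix $h$, let $\varepsilon$ be small, and take $\Omega$ from Step 1. The norm of $\Omega$ may blow up as $\varepsilon\to0$, but the implied constants below depend only on $\kappa$.

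Put $Q_0=Q(\Omega)$ and $S_0=\sigma(\Omega)$. We have $Q_0-P=\Pi Q_0$, so
$$(Q_0-P)^T(Q_0-P)=Q_0^T\Pi Q_0\preceq S_0\preceq P^T\Omega P\preceq\varepsilon I.$$
Hence $\|Q_0-P\|\le\sqrt\varepsilon$ and $\|S_0\|\le\varepsilon$.

For $\|T\|\le2\varepsilon$, let $M_T=\Omega+h(T)$ and $C_T=J^TM_TJ$. By (F1), $M_T\in\operatorname{ri}W$. For small $\varepsilon$ we have $C_T\succeq(1-2\kappa\varepsilon)I\succeq\frac12I$. Apply (1) with $Q_0$ in place of $P$, and use $J^T\Omega Q_0=0$:
$$Q(M_T)=Q_0-JC_T^{-1}J^Th(T)Q_0=P+O(\varepsilon^{1/2}),$$
$$
\begin{aligned}
\sigma(M_T)&=S_0+Q_0^Th(T)Q_0-Q_0^Th(T)JC_T^{-1}J^Th(T)Q_0\\
&=S_0+T+O(\varepsilon^{3/2}).
\end{aligned}
$$
For small $\varepsilon$, the continuous map $T\mapsto T-\sigma(M_T)$ therefore sends the ball $\{\|T\|\le2\varepsilon\}$ into itself. By Brouwer's theorem it has a fixed point, at which $\sigma(M_T)=0$.

By (2), this $M_T$ is positive semidefinite with kernel $\operatorname{col}Q(M_T)$. As $\varepsilon\to0$ we have $Q(M_T)\to P$. Since (C) is open, $Q(M_T)\in\mathcal S$ for small $\varepsilon$. This proves $\mathcal U\subseteq\overline{\mathcal S}$.

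**Symmetry.** Suppose a finite group has orthogonal representations $\rho$ and $\theta$ with $\rho(g)W\rho(g)^T=W$ and $\rho(g)P=P\theta(g)$. The normalization $P\mapsto P(P^TP)^{-1/2}$ and its reversal preserve this equivariance, because $P^TP$ commutes with $\theta$.

In Step 1, replace $\Omega$ by its group average. In Step 2, restrict to $\theta$-invariant $T$ and replace $h(T)$ by its group average. All the stated properties persist. Now $M_T$ is invariant, so by (1) the matrix $\sigma(M_T)$ is invariant and $Q(M_T)$ is equivariant. Apply Brouwer's theorem to the ball of invariant $T$. ∎

## 4. Proof of Theorem B

We need three lemmas. The first is a variant of the classical averaging construction (see [CW]), with an added positive semidefinite term.

**Lemma 1.** *Suppose $Y\succeq0$ and $X=PB^T+BP^T+Y$ is a nonzero element of $W^\circ$. Then $P-tB\notin\mathcal U$ for every $t>0$.*

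*Proof.* We have
$$(P-tB)(P-tB)^T+2tX=(P+tB)(P+tB)^T+2tY,\tag{3}$$
and the right side is positive semidefinite. ∎

Taking $Y=0$ shows that $P+B\notin\mathcal U$ for every nontrivial flex $B$. For a trivial flex, $P+B=P(I+A)$ with $I+A$ invertible. So (F2) gives
$$\mathcal U\cap(P+\operatorname{Flex}(P))=\begin{cases}P+\{\text{trivial flexes}\}&\text{if }P\in\mathcal U,\\ \emptyset&\text{otherwise.}\end{cases}\tag{4}$$

The second lemma is a conic form of the duality used in [CG2].

**Lemma 2.** *If $P\in\mathcal U\setminus\mathcal S$, there are $B$ and $Y=\Pi Y\Pi\succeq0$ such that $X=PB^T+BP^T+Y$ lies in $W^\circ$, and either $Y\neq0$ or $X\notin W^\perp$.*

*Proof.* Let $F=\{M\succeq0:MP=0\}$. Its relative interior consists of the positive semidefinite matrices with kernel exactly $\operatorname{col}P$. By Step 2, $P$ satisfies (C). As $P\notin\mathcal S$, it follows that $\operatorname{ri}F\cap\operatorname{ri}W=\emptyset$.

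Convex sets with disjoint relative interiors can be properly separated [Ro, Theorem 11.3]. Thus some $X\in W^\circ$ is nonnegative on $F$ and is not orthogonal to both $F$ and $W$. Put $Y=\Pi X\Pi$. Then $Y\succeq0$, and $Y=0$ exactly when $X\perp F$. Finally, $X-Y=PB^T+BP^T$ for $B=\frac12(I+\Pi)XP(P^TP)^{-1}$. ∎

The third lemma uses (C) as a transversality condition, as one does with the Strong Arnold Property (see [OT2]).

**Lemma 3.** *If $P\in\mathcal S$, there is a smooth map $\varphi$ from a manifold into $\mathcal S$, sending a base point to $P$, such that the image $\mathcal T$ of its derivative there contains $P\,\mathbb R^{d\times d}$ and satisfies*
$$\mathcal T+\operatorname{Flex}(P)=\mathbb R^{N\times d}.$$

*Proof.* Let $\Omega$ certify $P\in\mathcal S$, and let $\Omega^+=J(J^T\Omega J)^{-1}J^T$. Put $L=\operatorname{span}W$ and $L_0=\{H\in L:P^THP=0\}$. Since $\Omega P=0$, the derivatives of the maps (1) at $\Omega$ are
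$$D\sigma(H)=P^THP,\qquad DQ(H)=-\Omega^+HP.$$
By (C) and the implicit function theorem, $\{M\in L:\sigma(M)=0\}$ is near $\Omega$ a manifold with tangent space $L_0$ at $\Omega$. Its points near $\Omega$ lie in $\operatorname{ri}W$. By (2), the openness of (C), and (F2), the map
$$\varphi(M,A)=Q(M)(I+A)$$
takes values in $\mathcal S$ for $(M,A)$ near $(\Omega,0)$. Its derivative there has image
$$\mathcal T=\{PA-\Omega^+HP: A\in\mathbb R^{d\times d},\ H\in L_0\}.$$

By the definition of a flex, $\operatorname{Flex}(P)^\perp=\{HP:H\in L\}$. Suppose such an $HP$ is also orthogonal to $\mathcal T$. Orthogonality to every $PA$ gives $P^THP=0$. So $H\in L_0$, and hence $\langle HP,\Omega^+HP\rangle=0$. The columns of $HP$ lie in $(\operatorname{col}P)^\perp$, where $\Omega^+$ is positive definite. Therefore $HP=0$. ∎

**Proof of part 1.** Let $P\in\mathcal S$. By Lemma 3, the map $(M,A,B)\mapsto\varphi(M,A)+B$, with $B\in\operatorname{Flex}(P)$, is a submersion at $(\Omega,0,0)$. Its image lies in $\mathcal U+\operatorname{Flex}(P)$ and contains a neighbourhood of $P$.

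Conversely, let $P$ be interior to $\mathcal U+\operatorname{Flex}(P)$. By (4), $P\in\mathcal U$. Suppose $P\notin\mathcal S$, and take $X,B,Y$ from Lemma 2. For small $t>0$ there is a flex $B_0$ with $P-tB-B_0\in\mathcal U$. The matrix
$$X'=tX+PB_0^T+B_0P^T=P(tB+B_0)^T+(tB+B_0)P^T+tY$$
lies in $W^\circ$. If $X'=0$, then $X\in W^\perp$ and $tY=\Pi X'\Pi=0$, contrary to Lemma 2. So $X'\neq0$, and Lemma 1 gives $P-tB-B_0\notin\mathcal U$. This is a contradiction.

**Proof of part 2.** If $P\in\operatorname{int}\mathcal U$, then $P\in\mathcal S$ by part 1, and every flex is trivial by (4). Conversely, suppose $P\in\mathcal S$ and every flex is trivial. Then $\operatorname{Flex}(P)\subseteq\mathcal T$, so $\varphi$ itself is a submersion and $P\in\operatorname{int}\mathcal S$. (For bar frameworks, this last implication is the one known from [CGT].) ∎

## 5. Theorem C and other consequences

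We use the following observation.

**Lemma 4.** *Let $\mathcal A$ be semialgebraic over a subfield $k\subseteq\mathbb R$, and let $x_j\in\mathcal A$ converge to $x$. Suppose each polynomial over $k$ that vanishes at $x$ also vanishes at $x_j$ for all large $j$. Then $x\in\mathcal A$.*

*Proof.* For large $j$, each of the finitely many polynomials defining $\mathcal A$ has the same sign at $x_j$ as at $x$. ∎

**Proof of Theorem C.** By quantifier elimination, $\mathcal U$ and $\mathcal S$ are semialgebraic over $\mathbb Q$. The first assertion follows from Theorem A and Lemma 4.

For the second, stratify $\mathcal U$ into finitely many smooth semialgebraic manifolds, compatibly with $\mathcal S$ [BCR, §9.1]. The strata that are open in $\mathcal U$ have dense union. Each of them meets $\mathcal S$ by Theorem A, and so lies in $\mathcal S$.

Let $P$ lie in such a stratum. The tangent space of $\mathcal U$ at $P$ contains the space $\mathcal T$ of Lemma 3. Hence $\mathcal U$ meets $P+\operatorname{Flex}(P)$ transversally at $P$. By (4), the codimension of $\mathcal U$ equals that of the trivial flexes in $\operatorname{Flex}(P)$. Restoring translations gives the stated formula. ∎

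The symmetric part of Theorem A, with Lemma 4 over the field generated by the entries of $\theta$, shows in the same way that a universally rigid tensegrity that is generic modulo symmetry is super stable. This recovers the symmetric result of [OT1] without representation theory. The action on vertices need not be free.

The next result strengthens [GT, Theorems 3 and 3′], which assume in addition that a complementary dual solution exists.

**Corollary 5.** *Let $L\subseteq\mathbb S^N$ be a subspace. Suppose $x$, of rank $r\geq1$, is the unique minimizer of $\langle\beta,\cdot\rangle$ over the positive semidefinite matrices in $L+b$.*

1. *There are $x_j\to x$ of rank $r$ such that $x_j$ is the unique minimizer over the positive semidefinite matrices in $L+x_j$, and has a strictly complementary dual solution. That is, some $\Omega_j\in L^\perp+\beta$ satisfies $\Omega_j\succeq0$, $\Omega_jx_j=0$ and $\operatorname{rank}\Omega_j=N-r$.*
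2. *If $x$ is generic among positive semidefinite matrices of rank at most $r$, over a field defining $L$ and $\beta$, then $x$ itself has a strictly complementary dual solution.*

*Proof.* Take $W=L^\perp+\mathbb R_{\ge0}\beta$. Then
$$W^\circ=\{X\in L:\langle\beta,X\rangle\le0\},\qquad \operatorname{ri}W=L^\perp+\mathbb R_{>0}\beta.$$
Writing $x=PP^T$, the hypothesis says that $P\in\mathcal U$. Theorem A and (F3) give part 1, after rescaling $\Omega_j$. Lemma 4 then gives part 2. ∎

Oba and Tanigawa [OT2] proved that the largest dimension of a super stable cable–strut realization of a connected multigraph $G$ is $\nu(G)-1$. Here $\nu$ is the Colin de Verdière parameter for multigraphs, and the edge labels may be chosen freely. Theorem A immediately gives the following.

**Corollary 6.** *The largest dimension of a universally rigid cable–strut realization of a connected multigraph $G$ is $\nu(G)-1$.*

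## 6. Generic frameworks that are not universally rigid

In this section all edges are bars, and *equivalent* means having the same edge lengths. For a configuration $q$ in any dimension, let $C(q)\subseteq\mathbb R^V$ be the span of $\mathbf 1$ and the coordinate vectors of $q$. Define three subspaces of $\mathbb R^V$.

* $R(p)$ is the sum of the $C(q)$ over all $q$ equivalent to $p$.
* $Z(p)$ is the sum of the $C(q)$ over all $q$ such that $\sum\omega_{ij}|q_i-q_j|^2=0$ for every equilibrium stress $\omega$ of $p$.
* $K(p)$ is the intersection of the kernels of all equilibrium stress matrices of $p$. This is the shared stress kernel of [GHT].

By averaging Gram matrices, $R(p)=C(q)$ for a single equivalent $q$. So $\dim R(p)-1$ is the largest dimension of a framework equivalent to $p$. Clearly $R(p)\subseteq Z(p)$ and $C(p)\subseteq K(p)\subseteq Z(p)$.

**Theorem D.** *For every graph and every generic $p$, we have $R(p)=Z(p)$. Consequently $K(p)\subseteq R(p)$, with equality if and only if $p$ has a positive semidefinite equilibrium stress matrix with kernel $K(p)$.*

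So the stress space of a generic framework determines the largest dimension into which it can be unfolded. If $p$ is universally rigid, then $R(p)=C(p)$, and we again obtain the Gortler–Thurston theorem.

*Proof.* Here $W$ is a subspace. Let $q$ be as in the definition of $Z(p)$, with centred Gram matrix $Y$. Then $Y$ is orthogonal to
$$\{H\in W:HP=0\}=W\cap\{PB^T+BP^T:B\in\mathbb R^{N\times d}\}^\perp.$$
Hence $PB^T+BP^T+Y\in W^\perp$ for some $B$. Let $b$ be the corresponding configuration. By (3), $p-tb$ is equivalent to $(p+tb,\sqrt{2t}\,q)$. Therefore $C(q)\subseteq R(p-tb)$ for all $t>0$.

The orthogonal projector onto $R(p)$ is a semialgebraic function of $p$, defined over $\mathbb Q$. Its set of discontinuities is semialgebraic over $\mathbb Q$ and has empty interior, so it contains no generic point. Letting $t\to0$ gives $C(q)\subseteq R(p)$. Thus $R(p)=Z(p)$.

Now regard the equilibrium stress matrices as a linear space of quadratic forms on $\mathbb R^V/K(p)$. Such a space contains a positive definite form if and only if no nonzero positive semidefinite matrix is orthogonal to it. The latter condition says exactly that $Z(p)=K(p)$. ∎

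One might hope that a generic $p$ always has a positive semidefinite stress with kernel $R(p)$. One might also hope that Theorem A extends to *dimensionally rigid* frameworks, those with no equivalent framework of higher dimension. Both statements are false.

**Proposition E.** *There are a graph $G$ on 11 vertices and a nonempty open set of configurations $p$ on the line such that $\dim R(p)=6$, but every positive semidefinite equilibrium stress matrix of $p$ has rank at most 4.*

*Moreover, $G$ has a dimensionally rigid framework spanning $\mathbb R^5$ that is not a limit of frameworks in $\mathbb R^5$ with positive semidefinite equilibrium stress matrices of rank $11-5-1=5$.*

*Proof.* Let $V_0=\{o,a_1,a_2,b_1,b_2\}$, with the two triangles $oa_1a_2$ and $ob_1b_2$. Let $V_0'$ be a primed copy. For $i=1,2$, add all four edges between $\{a_i,b_i\}$ and $\{a_i',b_i'\}$. Call this graph $G_0$. Obtain $G$ by subdividing the edge $a_1a_1'$ with a new vertex $z$.

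Let $p$ be close to the following configuration $p^0$.

| vertices | $o,o'$ | $a_1,b_1$ | $a_2,b_2$ | $a_1',b_1'$ | $a_2',b_2'$ | $z$ |
|---|---|---|---|---|---|---|
| $p^0$ | $0$ | $1$ | $2$ | $-2$ | $-1$ | $3$ |

Let $\mathcal N_0$ be the six-dimensional space of functions on $V_0\cup V_0'$ that are affine functions of $p$ on each of the four triangles. Extend each of them to $z$ so that it is also affine in $p$ on $\{a_1,z,a_1'\}$. Call the resulting space $\mathcal N\subseteq\mathbb R^V$.

**(i) $R(p)\subseteq\mathcal N$.** Let $q$ be equivalent to $p$ on $G$. Each triangle is congruent to its collinear image under $p$. Consider the matrix
$$D(v,w)=|q_v-q_w|^2-(p_v-p_w)^2,\qquad v\in V_0,\ w\in V_0'.$$
Each column $f$ of $D$ is affine in $p$ on both triangles of $V_0$, because the quadratic terms cancel. Hence
$$f(o)=s_1f(a_1)+s_2f(a_2)=t_1f(b_1)+t_2f(b_2),$$
with nonzero coefficients depending only on $p$. Put $u_i=s_ie_{a_i}-t_ie_{b_i}$. Then $u_1^TD=-u_2^TD$. In the same way $Du_1'=-Du_2'$.

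Since $D$ vanishes on the seven edges of $G$ between $V_0$ and $V_0'$,
$$s_1s_1'D(a_1,a_1')=u_1^TDu_1'=u_2^TDu_2'=0.$$
So the triple $a_1,z,a_1'$ is also congruent to its image under $p$. Thus $C(q)\subseteq\mathcal N$.

**(ii) $R(p)\supseteq\mathcal N$.** Define elements of $\mathcal N_0$ supported on $V_0$ as follows.

* $\phi_i$ equals $1$ at $o$ and vanishes at $a_i$ and $b_i$.
* $\alpha$ equals $p-p_o$ on $\{a_1,a_2\}$ and vanishes elsewhere.
* $\beta$ equals $p-p_o$ on $\{b_1,b_2\}$ and vanishes elsewhere.

Define primed versions in the same way. With $f\odot g=\frac12(fg^T+gf^T)$, set
$$X=\phi_1\odot\phi_2'-2\,\phi_2\odot\phi_1'-\tfrac12\,\alpha\odot\beta-\tfrac12\,\alpha'\odot\beta'.$$
In each product, the two supports are disjoint and joined by no edge of $G_0$. So $X$ vanishes on the diagonal and on the edges of $G_0$.

View $X$ as a quadratic form on $\mathcal N_0^*$. At $p=p^0$, a functional $\mu\in\mathcal N_0^*$ annihilating $\mathbf 1$ and $p$ is determined by the four numbers
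$$m_0=\mu(\mathbf 1_{V_0}),\quad m_1=\mu(\alpha+\beta),\quad k=\mu(\alpha-\beta),\quad k'=\mu(\alpha'-\beta').$$
Indeed, $\mu(\mathbf 1_{V_0'})=-m_0$ and $\mu(\alpha'+\beta')=-m_1$. We find
$$\mu(\phi_1)=m_0-m_1,\qquad\mu(\phi_2')=-m_0-m_1,$$
$$\mu(\phi_2)=m_0-\tfrac12m_1,\qquad\mu(\phi_1')=-m_0-\tfrac12m_1.$$
Therefore
$$X(\mu,\mu)=m_0^2+\tfrac14m_1^2+\tfrac18(k^2+k'^2).$$
So $X$ is positive definite on the annihilator of $\mathbf 1$ and $p$. By continuity, the same holds for all $p$ near $p^0$.

For small $\delta>0$, the matrix $\mathbf 1\mathbf 1^T+pp^T+\delta X$, indexed by $V_0\cup V_0'$, is then positive semidefinite with range $\mathcal N_0$. It is the Gram matrix of a configuration $q$ equivalent to $p$ on $G_0$. Place $q_z$ on the line through $q_{a_1}$ and $q_{a_1'}$, in the same relative position as in $p$. Then $q$ is equivalent to $p$ on $G$, and $C(q)=\mathcal N$.

**(iii) The stresses.** Let $\Omega\succeq0$ be an equilibrium stress matrix of $p$. It has zero energy on $q$, so it annihilates $\mathcal N$.

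The space $\mathcal N^\perp$ has a basis $r_a,r_b,r_{a'},r_{b'},r_z$, consisting of the affine dependencies of $p$ on the four triangles and on $\{a_1,z,a_1'\}$. Each is nonzero at all three vertices of its triple. Write $\Omega=\sum c_{ij}r_ir_j^T$, where $c$ is a positive semidefinite $5\times5$ matrix.

The matrix $\Omega$ vanishes at the non-edges $za_2$, $za_2'$, $a_2a_1'$ and $a_1a_1'$. These give, in turn,
$$c_{za}=0,\qquad c_{za'}=0,\qquad c_{aa'}=0,\qquad c_{zz}=0.$$
A positive semidefinite matrix with a zero diagonal entry is singular. So $\operatorname{rank}\Omega\le4$.

Finally, $q$ has a five-dimensional affine span and is dimensionally rigid by (i). Since $p\in C(q)$, some affine map $\mathbb R^5\to\mathbb R$ sends $q$ to $p$. This map sends configurations near $q$ to configurations near $p$, and equilibrium stresses remain in equilibrium. So no configuration near $q$ has a positive semidefinite equilibrium stress matrix of rank 5. ∎
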